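\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\Fp{\mathbb F_p}
\newcommand\Symm{\mathfrak S}
\newcommand\oo{\mathfrak o}
\newcommand\FN{\mathscr F}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Resilient Renaming via Equivariant Obstruction Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
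\maketitle

\begin{abstract}
We prove that $n$ asynchronous processes, of which $t$ may crash, need $n+t$ names for renaming whenever $t<n/2$, and also whenever $t\le n-\log_2(n+1)$. Thus the 1990 algorithm of Attiya, Bar-Noy, Dolev, Peleg and Reischuk is optimal. The obstructions are cocycles of the Fox--Neuwirth cell complex. For $t$ very close to $n$, obstruction theory also yields algorithms with $n+t-1$ names.
\end{abstract}

\section{Introduction}

Attiya, Bar-Noy, Dolev, Peleg \& Reischuk \cite{ABDPR} introduced the \emph{renaming} task. There are $n$ asynchronous processes with distinct identifiers from a large range. Up to $t$ of them may crash, and the others have to choose distinct names from $[M]=\{1,\dots,M\}$. Let $M(n,t)$ be the least $M$ for which this can be done; the model is specified in Section~\ref{sec:reduction}. They worked with message passing and $1\le t<n/2$, and showed that $n+t$ names suffice while $n$ names do not. With shared memory, the bound $M(n,t)\le n+t$ holds for all $t<n$ \cite[Sect.~16.3]{AW}. This left the following question.

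\begin{problem}[Attiya et al.\ \cite{ABDPR}]\label{problem}
Is $M(n,t)=n+t$?
\end{problem}

A positive answer was claimed by Herlihy \& Shavit \cite{HS93}, and further proofs followed, such as \cite{HR}. Casta\~neda \& Rajsbaum \cite{CR10,CR12} then discovered that these arguments are flawed: in the \emph{wait-free} case $t=n-1$, the bound $n+t$ is optimal if and only if $n$ is a prime power. See Attiya, Casta\~neda, Herlihy \& Paz \cite{ACHP} for more on that case. For general $t$, Casta\~neda, Herlihy \& Rajsbaum \cite{CHR} recovered the lower bound when $t+1$ is a prime power; see also Gafni \cite{Gafni09}. These proofs isolate a wait-free problem for $t+1$ processes. That approach cannot give the bound for other $t$, since $t+1$ processes can then save a name. The first such value is $t=5$.

We use the symmetry of more than $t+1$ processes. Let $Q_r(n,M)$ be the order complex of the poset of injective partial maps from $[n]$ to $[M]$ that are defined on at least $r$ elements. This is a rank-selected chessboard complex, and $\Symm_n$ acts on it. We will see that an algorithm with $n+t-1$ names produces an equivariant map
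\[
Q_{n-t}(n,n+t)\ \longrightarrow_{\Symm_n}\ Q_{n-t}(n,n+t-1).
\]
Call a pair $(t,m)$ \emph{admissible} if for some prime $p$ we can write
\begin{equation}\label{eq:adm}
m=a_1+\dots+a_u+b_1+\dots+b_w,\qquad t=m-u-2w\ \ge 1,
\end{equation}
where the $a_i\ge1$ are distinct powers of $p$, and the $b_j>1$ are powers of $p$ that may repeat. We allow $u=0$ or $w=0$.

\begin{theorem}\label{thm:main}
If $(t,m)$ is admissible and $m\le n$, then there is no $\Symm_m$-equivariant map
\[
Q_{n-t}(n,n+t)\ \longrightarrow_{\Symm_m}\ Q_{n-t}(n,n+t-1).
\]
\end{theorem}

This answers Problem~\ref{problem} in the whole range in which it was posed, and well beyond. Write $D_p(n)$ for the sum of the digits of $n$ in base $p$.

\begin{theorem}\label{thm:renaming}
We have
\[
M(n,t)=n+t\qquad\text{for }1\le t\le n-D_2(n),
\]
and more generally whenever $(t,m)$ is admissible for some $m\le n$. The lower bound holds even if the identifiers come from a set of size $n+t$.
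\end{theorem}

Since $n-D_2(n)=\lfloor n/2\rfloor+\lfloor n/4\rfloor+\cdots$ and $D_2(n)\le\log_2(n+1)$, this includes all $t\le n/2$ and all $t\le n-\log_2(n+1)$. The earlier prime power result is the case $m=a_1=t+1$.

One published statement conflicts with Theorem~\ref{thm:renaming}. Gafni \cite{Gafni09} states that $n+t-1$ names suffice $t$-resiliently if and only if $2t$ names suffice for $t+1$ wait-free processes. Together with \cite{CR12}, the ``if'' part would give an algorithm for $t=5$ and all $n$. But $(5,7)$ is admissible, so there is no such algorithm for $n\ge7$. Thus that implication cannot hold for the task as defined below. We have not located the source of the discrepancy, which may lie in the definitions.

The restriction on $t$ cannot simply be relaxed to $t\le n-2$.

\begin{theorem}\label{thm:converse}
Let $1<t<n$, where $t$ is not a prime power. If $n-t<D_p(n)$ for every prime $p$, then $M(n,t)\le n+t-1$.
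\end{theorem}

For example, $M(35,t)=35+t$ for $1\le t\le32$, while $M(35,33)=67=M(35,32)$. For each $n$, fewer than $D_2(n)$ values of $t$ lie outside the displayed range of Theorem~\ref{thm:renaming}. We do not determine $M(n,t)$ for all of those.

Our method comes from Blagojevi\'c \& Ziegler \cite{BZ}. They replace the configuration space of $m$ points in the plane by a small cell complex built from permutahedra. Its equivariant coboundaries are sums of binomial coefficients, so that their top-dimensional obstruction is governed by $\gcd\{\binom m1,\dots,\binom m{m-1}\}$. We use the same complex in dimension $t$, which may be far below the top. The new point is that \emph{every} sign-twisted $t$-cocycle of this complex vanishes on $Q_{n-t}(n,n+t-1)$. The reason is elementary: a $t$-subset of a $(2t-1)$-set is determined by the $t-1$ elements that it misses. Cocycles that are not coboundaries are then supplied by a computation that goes back to Fuks \cite{Fuks}, Cohen \cite{Cohen} and Vassiliev \cite{Vassiliev}.

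\section{From Renaming Algorithms to Chessboard Complexes}\label{sec:reduction}

Throughout, $1\le t<n$ and $r:=n-t$.

There are $N\ge n$ potential processes, with identifiers $1,\dots,N$. Each owns a register. In one step it may write to this register or take an atomic snapshot of all registers. Its deterministic code may depend on its identifier in any way, and it may keep running after it has decided on a name. A process \emph{participates} in an execution if it takes a step, and it is \emph{live} if it takes infinitely many. A \emph{$t$-resilient renaming algorithm with $M$ names} has to meet two conditions in every execution with at most $n$ participants:
\begin{itemize}
\item the decided names are distinct elements of $[M]$;
\item if at least $r$ processes are live, then all live processes decide.
\end{itemize}
We let $M(n,t)$ be the least $M$ for which such an algorithm exists for all $N$. It is non-decreasing in $t$. Comparison-based algorithms are a special case, and snapshots can be built from read/write registers \cite{AW}.

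We call an injective partial map a \emph{placement}, and order placements by extension. For $1\le r\le j\le M$, the complex $Q_r(j,M)$ has dimension $j-r$. For $r=1$ it is the barycentric subdivision of the chessboard complex $\Delta_{j,M}$, whose faces are the placements.

\begin{lemma}\label{lem:conn}
The complex $Q_r(j,M)$ is $(d-1)$-connected, where $d=\min(j-r,M-j)$. In particular, $\Delta_{j,M}$ is $(j-2)$-connected for $M\ge2j-1$.
\end{lemma}

The statement on $\Delta_{j,M}$ is well known; see \cite{BLVZ}.

\begin{proof}
Let $P(j,M)$ be the deleted product of a simplex. Its cells are the tuples $(A_1,\dots,A_j)$ of disjoint nonempty subsets of $[M]$, and have dimension $\sum(|A_i|-1)$. It is $(M-j-1)$-connected \cite[Lemma~1]{BSS}, so its $d$-skeleton is $(d-1)$-connected.

In a cell of this skeleton, at least $j-d\ge r$ of the sets $A_i$ are singletons. They define a placement, and this gives an order-reversing map to the poset of $Q_r(j,M)$. If $v$ leaves $k$ elements unplaced, then the cells mapped to extensions of $v$ form the $d$-skeleton of $P(k,k+M-j)$, or a point if $k=0$. So all these fibers are $(d-1)$-connected. By the fiber lemma \cite[Thm.~2]{Bjorner}, the map induces isomorphisms on $\pi_i$ for $i\le d-1$.
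\end{proof}

We need two standard results from distributed computing.
\begin{itemize}
\item \emph{The BG simulation} \cite{BGLR}. Several simulators can jointly run a snapshot algorithm, using safe agreement to settle the result of each simulated snapshot. The simulated steps form a legal execution. A simulator that stops blocks at most one simulated process. A simulator that keeps returning to an unblocked process drives it through infinitely many steps and learns its states.
\item \emph{The asynchronous computability theorem}, necessity part \cite{HS99}. Suppose that a wait-free algorithm has a finite input complex $X$. Then there is a subdivision $X'$ of $X$, with an output attached to each vertex, with the following property. The outputs on any simplex of $X'$ occur together in an execution in which only vertices of its carrier in $X$ participate.
\end{itemize}

\begin{proposition}\label{prop:map}
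A $t$-resilient renaming algorithm with $N$ identifiers and $M$ names yields an $\Symm_n$-equivariant map $Q_r(n,N)\to Q_r(n,M)$.
\end{proposition}

\begin{proof}
Let $X$ be the order complex of the family of all $I\subseteq[N]$ with $r\le|I|\le n$. We describe a wait-free algorithm for $t+1$ simulators $s_r,\dots,s_n$ with input complex $X$. The input of $s_j$ is a $j$-set, and the inputs form a chain.

A simulator first writes its input. Then it repeatedly reads the inputs written so far, and runs the BG simulation in round-robin order for the processes that occur in them. Once it knows the decisions of $r$ processes, it outputs these decisions and stops.

Suppose that exactly $k+1$ simulators write their inputs, and let $I$ be the largest input. The inputs have distinct sizes, so $|I|\ge r+k$. Only members of $I$ are simulated. If a simulator ran forever without output, then the other $k$ simulators would block at most $k$ members of $I$. At least $r$ members would be live in the simulated execution, so they would decide, a contradiction. Hence the algorithm is wait-free. All its outputs are restrictions of one placement from $I$ to $[M]$.

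Take the subdivision $X'$ given by the computability theorem. For a simplex $\tau$ of $X'$ let $\lambda(\tau)$ be the union of the outputs at its vertices. This is a placement of size at least $r$, and it is monotone in $\tau$. Its domain lies in the largest set of the carrier of $\tau$.

The map $v\mapsto\im v$ sends each simplex of $Q_r(n,N)$ isomorphically onto a simplex of $X$. So $X'$ pulls back to an $\Symm_n$-invariant subdivision of $Q_r(n,N)$. Let $\tilde\tau$ be a simplex of this subdivision, let $\tau$ be its image, and let $v$ be the largest placement in its carrier. Assign to $\tilde\tau$ the placement $\lambda(\tau)\circ v$. It has size at least $r$, since $\dom\lambda(\tau)\subseteq\im v$. The same inclusion shows that it does not change if $v$ is replaced by an extension, so the assignment is order-preserving. It is also equivariant. Passing to order complexes gives the map.
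\end{proof}

\section{A Cell Complex and Its Cochains}\label{sec:complex}

Fix a prime $p$ and an integer $m>t$, and put $G:=\Symm_m$. Let $L$ be $\Fp$ with $G$ acting by the sign character. In this section and the next, homology has coefficients in $\Fp$.

Let $\Pi\subset\R^m$ be the permutahedron, the convex hull of the permutations of $(1,\dots,m)$. Its faces of dimension $m-s$ correspond to the ordered partitions $(B_1|\cdots|B_s)$ of $[m]$. Such a face is dual to the cone of all vectors that are constant on each block and increase from block to block. Put
\[
U:=\{y\in\R^m:\ y\text{ has at least }m-t+1\text{ distinct coordinates}\}.
\]
This is the complement of the cones that are dual to faces of dimension at least $t$. By the usual retraction onto the dual cells (see \cite[Sect.~3]{BZ} or \cite[Lemma~70.1]{Munkres}), $U$ deformation retracts onto the skeleton $\Pi^{(t-1)}$. Thus the equivariant inclusion
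\begin{equation}\label{eq:retract}
(\Pi,\Pi^{(t-1)})\ \longrightarrow\ (\R^m,U)
\end{equation}
induces isomorphisms in homology and in equivariant cohomology.

Let $\FN=\FN(2,m)$ be the cell complex model of \cite[Sect.~3]{BZ} for the configuration space of $m$ points in the plane, which goes back to Fox \& Neuwirth \cite{FN} and Salvetti \cite{Salvetti}. Its cells are the ordered partitions of $[m]$ together with a linear order on each block. A facet of a cell is obtained by splitting one block into two complementary subsequences. The group $G$ acts freely on $\FN$. Forgetting the orders on the blocks defines an equivariant cellular map
\[
\pi:\FN\longrightarrow\Pi,
\]
which takes each closed cell homeomorphically onto a face \cite[Lemma~4.1]{BZ}.

\begin{lemma}\label{lem:cochains}
The map $\pi$ identifies the complexes of $G$-equivariant cellular cochains of $\Pi$ and of $\FN$ with values in $L$. An $(m-s)$-cochain is a function $\psi$ on the compositions of $m$ into $s$ positive parts. Up to a sign that depends only on the degree, the coboundary is
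\begin{equation}\label{eq:delta}
(\delta\psi)(\nu_1,\dots,\nu_s)=\sum_{i=1}^s(-1)^i\sum_{a=1}^{\nu_i-1}\binom{\nu_i}{a}\,
\psi(\nu_1,\dots,a,\nu_i-a,\dots,\nu_s).
\end{equation}
\end{lemma}

\begin{proof}
Orient the face $(B_1|\cdots|B_s)$ so that its orientation, followed by the indicator vectors $\mathbf 1_{B_1},\dots,\mathbf 1_{B_s}$, is the standard orientation of $\R^m$. Pull these orientations back to $\FN$. Then each $\sigma\in G$ multiplies orientations by $\sgn\sigma$, which is also how it acts on $L$. So in both complexes the equivariant cochains are the functions that are constant on orbits of cells. These orbits are indexed by the block sizes.

Consider the facet obtained by splitting $B_i$ into $(B'|B'')$. Its outer normal is
\[
\eta=\mathbf 1_{B''}/|B''|-\mathbf 1_{B'}/|B'|,
\]
and $\mathbf 1_{B_i}\wedge\eta$ is a positive multiple of $\mathbf 1_{B'}\wedge\mathbf 1_{B''}$. Hence the incidence number is $(-1)^{m-s-1+i}$. There are $\binom{\nu_i}{a}$ such facets with $|B'|=a$.
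\end{proof}

\begin{example}
For $s=1$, formula \eqref{eq:delta} is the sum of binomial coefficients that appears in \cite{BZ}. For a lower-dimensional example take $m=4$ and $p=2$. The indicator function of the composition $(2,2)$ is a $2$-cocycle, because $\binom42$ is even. It is not a coboundary, because $\binom21$ is even.
\end{example}

\section{The Obstruction Class}

We write $H^*_G$ for Borel equivariant cohomology. If $(A,A')$ is a $G$-pair with $H_i(A,A')=0$ for $i<t$, then the Serre spectral sequence gives a natural isomorphism
\begin{equation}\label{eq:edge}
H^t_G(A,A';L)\ \cong\ \Hom_G\big(H_t(A,A'),L\big).
\end{equation}
Let $\omega$ be an equivariant cellular $t$-cocycle on $\Pi$ with values in $L$. It is a $G$-homomorphism $H_t(\Pi,\Pi^{(t-1)})\to L$. By \eqref{eq:retract} and \eqref{eq:edge} it defines a class
\[
\Omega\in H^t_G(\R^m,U;L),\qquad\text{with image}\qquad
\oo(\omega)\in H^t_G(\R^m;L)=H^t(G;L).
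\]
The pullback of $\oo(\omega)$ to $\FN$ is the class of the cellular cocycle $\pi^*\omega$. As the action on $\FN$ is free, its equivariant cohomology is computed by equivariant cellular cochains. So Lemma~\ref{lem:cochains} shows:
\begin{equation}\label{eq:nonzero}
\text{if $\omega$ is not a coboundary in the complex \eqref{eq:delta}, then }\oo(\omega)\ne0.
\end{equation}

\subsection{The class vanishes if there are only $n+t-1$ names}

\begin{lemma}\label{lem:symmetric}
Let $K$ and $V$ be sets with $|K|=t$ and $|V|=2t-1$. Let $z$ and $\phi$ be $\Fp$-valued functions on the injective maps $x:K\to V$. Suppose that summing $z$ over any one coordinate gives zero, and that $\phi(x)$ depends only on $\im x$. Then $\sum_xz(x)\phi(x)=0$.
\end{lemma}

\begin{proof}
By linearity we may assume that $\phi$ is the indicator function of $\im x=S$, for a $t$-set $S\subseteq V$. Then
\[
\phi(x)=\prod_{y\in V\setminus S}\Big(1-\sum_{i\in K}[x(i)=y]\Big),
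\]
where the bracket is $1$ if the equation holds and $0$ otherwise. The product has $t-1$ factors. So each term of its expansion is independent of at least one coordinate of $x$, and is annihilated by $z$.
\end{proof}

\begin{proposition}\label{prop:vanish}
Let $t<m\le n$. For every cocycle $\omega$ as above, the pullback of $\oo(\omega)$ to $Q_r(n,n+t-1)$ is zero.
\end{proposition}

\begin{proof}
Put $Q=Q_r(n,n+t-1)$ and $Q'=Q_{r+1}(n,n+t-1)$. Define a $G$-map $g:Q\to\R^m$ on vertices by
\[
g(v)_i=\begin{cases}v(i)&\text{if }i\in\dom v,\\0&\text{otherwise,}\end{cases}\qquad 1\le i\le m,
\]
and extend it linearly over simplices. On a simplex whose least placement is $v$, the coordinates in $[m]\cap\dom v$ are constant and distinct. A placement in $Q'$ misses at most $t-1$ elements, so $g(Q')\subseteq U$. It suffices to show that $g^*\Omega\in H^t_G(Q,Q';L)$ is zero, since its image in $H^t_G(Q;L)$ is the pullback of $\oo(\omega)$.

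The complex $Q$ arises from $Q'$ by attaching a cone for each placement $v$ of size $r$. Such a $v$ leaves a set $K$ of $t$ processes unplaced, and a set $V$ of $n+t-1-r=2t-1$ names unused. The base of its cone is a subdivided copy of $\Delta_{t,2t-1}$, which is $(t-2)$-connected by Lemma~\ref{lem:conn}. Thus $H_i(Q,Q')=0$ for $i<t$. By \eqref{eq:edge}, we have to show that $\omega\circ g_*$ vanishes on the relative $t$-cycles in each cone.

The cone at $v$ is the union of the $t$-cubes $C(x)$, for injective $x:K\to V$, where $C(x)$ is the order complex of the interval $[v,v\cup x]$. We orient them by the order of $K$. The facet of $C(x)$ on which $i\in K$ is placed lies in $Q'$. The opposite facet depends only on the restriction of $x$ to $K\setminus\{i\}$. So $\sum_xz(x)C(x)$ is a relative cycle exactly if summing $z$ over any one coordinate gives zero.

If $K\not\subseteq[m]$, then $v$ places at least $m-t+1$ elements of $[m]$. In this case $g$ maps the whole cone into $U$, and we are done.

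If $K\subseteq[m]$, then $g$ maps $C(x)$ homeomorphically onto the box
\[
B(x)=\{y\in\R^m:\ y_i=v(i)\text{ for }i\notin K,\ \ 0\le y_i\le x(i)\text{ for }i\in K\}.
\]
On the boundary of $B(x)$, some coordinate $y_i$ with $i\in K$ equals $0$ or $x(i)$. This differs from the $m-t$ values prescribed by $v$. Hence each single box is a relative cycle in $(\R^m,U)$, and $\phi(x):=\omega(B(x))$ is defined. A permutation $\sigma$ of $K$ maps the oriented box $B(x)$ to $\sgn(\sigma)B(x\circ\sigma^{-1})$. Since $\omega$ is equivariant for the sign action, $\phi(x\circ\sigma^{-1})=\phi(x)$. Lemma~\ref{lem:symmetric} now gives
\[
\omega\Big(g_*\sum_xz(x)C(x)\Big)=\sum_xz(x)\phi(x)=0.\qedhere
\]
\end{proof}

\subsection{When is there a cocycle that is not a coboundary?}

The answer is classical \cite{Fuks,Cohen,Vassiliev}. We include a short derivation.

\begin{proposition}\label{prop:tor}
The complex \eqref{eq:delta} has nonzero cohomology in degree $t$ if and only if $t$ and $m$ can be written in the form \eqref{eq:adm} with the prime $p$.
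\end{proposition}

\begin{proof}
Let $\Gamma$ be the divided power algebra over $\Fp$. It has a basis $\gamma_0,\gamma_1,\dots$, where $\gamma_a$ has weight $a$ and $\gamma_a\gamma_b=\binom{a+b}a\gamma_{a+b}$. The correspondence
\[
\psi\ \longleftrightarrow\ \sum_\nu\psi(\nu)\,[\gamma_{\nu_1}|\cdots|\gamma_{\nu_s}]
\]
identifies \eqref{eq:delta} with the weight $m$ part of the reduced bar complex of $\Gamma$. So the cohomology in degree $t$ is the weight $m$ part of $\Tor^\Gamma_{m-t}(\Fp,\Fp)$.

By Lucas' theorem, $\Gamma$ is the tensor product of the algebras $\Fp[\xi_k]/(\xi_k^p)$, where $\xi_k=\gamma_{p^k}$ and $k\ge0$. The minimal resolution of $\Fp$ over such a factor alternates between multiplication by $\xi_k$ and by $\xi_k^{p-1}$. So for $\varepsilon\in\{0,1\}$ and $e\ge0$, its group $\Tor_{\varepsilon+2e}$ is one-dimensional, of weight $\varepsilon p^k+ep^{k+1}$. By the K\"unneth formula, the group in question is nonzero exactly if
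\[
m=\sum_k(\varepsilon_kp^k+e_kp^{k+1}),\qquad m-t=\sum_k(\varepsilon_k+2e_k)
\]
for some $\varepsilon_k\in\{0,1\}$ and $e_k\ge0$. This is \eqref{eq:adm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tor} and \eqref{eq:nonzero}, there is a cocycle $\omega$ with $\oo(\omega)\ne0$. The complex $Q_r(n,n+t)$ is $(t-1)$-connected by Lemma~\ref{lem:conn}. Hence $H^t(G;L)$ injects into its equivariant cohomology, and $\oo(\omega)$ has nonzero pullback to $Q_r(n,n+t)$. An equivariant map to $Q_r(n,n+t-1)$ would contradict Proposition~\ref{prop:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renaming}]
The upper bound is known \cite{ABDPR,AW}. If $(t,m)$ is admissible and $m\le n$, then Proposition~\ref{prop:map} and Theorem~\ref{thm:main} exclude an algorithm with $n+t$ identifiers and $n+t-1$ names.

Now let $1\le t\le n-D_2(n)$. Start from the binary expansion of $n$, and repeatedly split a summand into two halves, until $n$ is a sum of exactly $n-t$ powers of $2$. Group equal summands into disjoint pairs, as many as possible. Let the $b_j$ be the sums of the pairs, and let the $a_i$ be the remaining summands, which are distinct. Then $u+2w=n-t$, so $(t,n)$ is admissible.
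\end{proof}

\section{Saving a Name}

We now prove Theorem~\ref{thm:converse}. Put $M=n+t-1$, and note that $t\ge6$. Chains have integer coefficients in this section. We first solve the problem for chain maps, in the spirit of \cite{CR12,CHR}, and then realize the solution by an algorithm.

\subsection{Coprime multinomial coefficients}

\begin{definition}
A \emph{coherent family of length $k$} on a set $V$ of names consists of integer functions $c_j$ on the injective maps $[j]\to V$, for $0\le j\le k$, such that summing $c_j$ over any one coordinate gives $c_{j-1}$. Its \emph{degree} is the number $c_0$.
\end{definition}

The next proof is a form of the transfer argument of \"Ozaydin \cite{Ozaydin}.

\begin{lemma}\label{lem:family}
If $1\le s\le D_p(k)$ for every prime $p$, then there is a coherent family of length $k$ and degree $1$ on any set $V$ of $2k-s$ names.
\end{lemma}

\begin{proof}
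First let $s=1$. Given $c_0=1,c_1,\dots,c_{j-1}$, put a copy of $c_{j-1}$ on each set $[j]\setminus\{i\}$. The alternating sum of these copies is a reduced $(j-2)$-cycle in $\Delta_{j,2k-1}$. It bounds by Lemma~\ref{lem:conn}, and any chain that it bounds serves as $c_j$.

In general, let $\nu$ be a composition of $k$ into $s$ positive parts. Split $V$ into sets $V_b$ of sizes $2\nu_b-1$, and choose a family $c^b$ of length $\nu_b$ and degree $1$ on each. For an injective word $x$ of length $j$, let $x^b$ be the subword of its letters in $V_b$, and let $j_b$ be the length of $x^b$. Set
\[
c_j(x)=\binom{k-j}{\nu_1-j_1,\dots,\nu_s-j_s}\prod_{b=1}^sc^b_{j_b}(x^b),
\]
which is to be read as $0$ if some $j_b>\nu_b$. By Pascal's rule this family is coherent. Its degree is $\binom{k}{\nu_1,\dots,\nu_s}$.

Given a prime $p$, distribute the $D_p(k)$ powers of $p$ in the expansion of $k$ among $s$ nonempty groups, and let $\nu$ record the sums. Adding these parts in base $p$ causes no carries, so by Kummer's theorem the degree is prime to $p$. Hence the available degrees have greatest common divisor $1$, and an integer combination of these families has degree $1$.
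\end{proof}

Under the hypotheses of Theorem~\ref{thm:converse} we obtain two families of degree $1$. One, called $c$, has length $n$ and uses $2n-(r+1)=M$ names. The other, called $c'$, has length $t$ and uses any $2t-2$ names.

\subsection{From chain maps to continuous maps}

For a finite ordered set $I$ with $r\le|I|\le n$, let $X_I$ be the order complex of its subsets of size at least $r$. Let $Q_I\cong Q_r(|I|,M)$ be the order complex of the placements from $I$ to $[M]$ of size at least $r$. A system of maps indexed by these $I$ is \emph{natural} if it commutes with the maps induced by increasing injections.

\begin{lemma}\label{lem:natural}
There is a natural system of continuous maps $f_I:X_I\to Q_I$.
\end{lemma}

\begin{proof}
\emph{Step 1: Chain maps.} Since $c$ is coherent and has degree $1$, the formula
\[
\Phi(J_0\subset\dots\subset J_k)=\sum_{x:J_k\to[M]}c_{|J_k|}(x)\,\big(x|_{J_0}\subset\dots\subset x|_{J_k}\big)
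\]
defines a natural system of augmentation-preserving chain maps $C_*(X_I)\to C_*(Q_I)$.

\emph{Step 2: The lowest level.} We modify $\Phi$ so that it sends the point $X_{[r]}$ to a single vertex. As $M>r$, any two placements of $[r]$ are connected by a sequence of steps that each change one value. So it suffices to construct, for placements $v,v'$ of $[r]$ that differ in one value, a natural system of chain maps that sends $X_{[r]}$ to $v-v'$ and has augmentation zero.

Let $v_0$ be the common restriction of $v$ and $v'$, of size $r-1$. Exactly $M-r-1=2t-2$ names are used by neither. Fix an $r$-set $J\subseteq I$, and identify it with $[r]$. Let $R$ be the order complex of the nonempty placements $x$ of $I\setminus J$ with values among the unused names. The vertices $v,v'$ and all $v\cup x$, $v_0\cup x$, $v'\cup x$ span a subcomplex of $Q_I$. It consists of two cones and two cylinders over $R$, so it is a suspension of $R$ with poles $v$ and $v'$. Now compose three chain maps:
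\begin{itemize}
\item the projection of $C_*(X_I)$ onto the simplices that contain the vertex $J$, whose target is the augmented chain complex of the link of $J$, shifted by one;
\item the map from there to the shifted augmented chain complex of $R$, defined by $c'$ as in Step~1;
\item the suspension map into $C_*(Q_I)$, which sends the empty simplex to $v-v'$.
\end{itemize}
The sum of these composites over all $J$ is the required system.

\emph{Step 3: Realization.} We construct natural cellular maps $f$, together with a natural chain homotopy $h$ with $\partial h+h\partial=f_\#-\Phi$. We proceed by induction on $j=|I|$, and then on the dimension $k\le j-r$ of a simplex $\sigma$ that has $I$ as a vertex. All other simplices are taken care of by naturality. For $j=r$, use the vertex from Step~2 and put $h=0$.

Let $j>r$ and $(j,k)\ne(n,t)$. By Lemma~\ref{lem:conn}, $Q_I$ is connected and $(k-1)$-connected. So $f$ extends over $\sigma$, and $f_\#\sigma-\Phi\sigma-h\partial\sigma$ is a reduced cycle. If $k=0$, it bounds. If $k\ge1$, the Hurewicz map $\pi_k(Q_I)\to H_k(Q_I)$ is onto, so we can change $f$ inside $\sigma$ to make it bound. Let $h\sigma$ be a chain that it bounds.

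Finally let $(j,k)=(n,t)$, where $h\sigma$ is not needed. Then $f_\#\partial\sigma=\partial(\Phi\sigma+h\partial\sigma)$. As $Q_I$ is $(t-2)$-connected and $t\ge3$, the Hurewicz theorem shows that $f|_{\partial\sigma}$ is null-homotopic. So $f$ extends over $\sigma$.
\end{proof}

\subsection{From continuous maps to an algorithm}

The first phase below is barycentric agreement \cite{HKR}. The second adapts the rank-based algorithm of \cite{ABDPR}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Fix $N$. The maps $f_I$, for $I\subseteq[N]$, combine to a map on the complex $X$ from the proof of Proposition~\ref{prop:map}. Choose a simplicial approximation $f'$ on an iterated barycentric subdivision of $X$. It still maps $X_I$ to $Q_I$.

\emph{First phase.} Each process writes its identifier, and takes snapshots until it sees at least $r$ identifiers. The sets seen form a chain, that is, a simplex of $X$. In each further round, a process writes its current vertex, takes a snapshot, and moves to the barycenter of the vertices of that round that it sees. Snapshots are nested, so the new vertices form a simplex of the next barycentric subdivision. After the required number of rounds, process $i$ applies $f'$ and obtains a placement $v_i$. These placements have size at least $r$, they form a chain, and their domains consist of participants.

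\emph{Second phase.} Process $i$ publishes $v_i$, together with the \emph{proposal} $v_i(i)$ if this is defined. Then it repeats the following step. It takes a snapshot. If it holds a proposal that no other process holds, it decides on that name and changes nothing further. Otherwise it marks itself and takes a new snapshot. It then proposes the $\rho$-th smallest positive integer that is not reserved, where $\rho$ is the rank of $i$ among the marked processes. Here each process $j\ne i$ \emph{reserves} at most one name:
\begin{itemize}
\item if $j$ has published $v_j$, its current proposal, if there is one;
\item otherwise the name $v_k(j)$, if some published $v_k$ is defined at $j$.
\end{itemize}

\emph{The names are distinct.} Of two processes that decide, the one with the later final snapshot sees the final proposal of the other.

\emph{The names lie in $[M]$.} Let $v$ be the smallest of the placements $v_i$. We claim that no $j\in\dom v$ is ever marked. Its first proposal is $v(j)$. No other first proposal equals $v(j)$, because the $v_i$ form a chain of injective maps. As long as $j$ is unmarked, it reserves $v(j)$ in the view of every other process $i$, either as its proposal or as $v_i(j)$. So no later proposal equals $v(j)$, which proves the claim. Hence at most $n-r=t$ processes are ever marked. At most $n-1$ names are reserved, so every new proposal is at most $n-1+t=M$.

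\emph{Termination.} If at least $r$ processes are live, then all live processes finish the first phase. Suppose that the set $A$ of live processes that never decide is nonempty.From some time on, all members of $A$ are marked, and all other processes have decided or stopped. The ranks are then fixed, and so is the set of names reserved by processes outside $A$. Let $y_1<y_2<\cdots$ be the remaining positive integers. Let $i$ be the member of $A$ of least rank $\rho$. Each new proposal of another member of $A$ exceeds $y_\rho$. Once all of them have renewed their proposals, $i$ proposes $y_\rho$, finds no conflict, and decides. This is a contradiction.
\end{proof}

\subsection*{Three corollaries}

We first return to the setting in which Problem~\ref{problem} was posed.

\begin{corollary}
In the asynchronous message-passing model of \cite{ABDPR} with $1\le t<n/2$ crashes, the least number of names for renaming is exactly $n+t$.
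\end{corollary}

Indeed, a message-passing algorithm can be run in the model of Section~\ref{sec:reduction}. Each process appends its outgoing messages to its register, and it assigns its links to the other processes in the order in which it sees them appear. So Theorem~\ref{thm:renaming} applies.

Next, a \emph{$k$-set agreement object} returns to each caller a value that was proposed to it, and returns at most $k$ distinct values in total. Gafni \cite{Gafni06} showed that such objects allow wait-free renaming with $n+k-1$ names. This number cannot be lowered, even if the range of names need not adapt to the number of participants.

\begin{corollary}
Let $2\le k\le n-D_2(n)+1$. Every wait-free renaming algorithm for $n$ out of $N\ge n+k-1$ processes that uses registers and $k$-set agreement objects needs at least $n+k-1$ names.
\end{corollary}

\begin{proof}
Put $t=k-1$. We implement the objects $t$-resiliently and then apply Theorem~\ref{thm:renaming}. A caller announces the object and its value. Every process keeps watching for announcements, also after it has decided. When it first sees one for some object, it publishes one announced value as its vote for that object. The caller waits until it sees $n-t$ votes, and returns the vote with the least identifier among them. This identifier is one of the $t+1$ least identifiers of participants, so at most $k$ values are returned. If $n-t$ processes are live, then every call by a live process returns.
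\end{proof}

Finally, for small systems the function $M(n,t)$ is now known completely.

\begin{corollary}
For $1\le t<n\le14$ we have $M(n,t)=n+t$, except that $M(n,n-1)=2n-2$ for $n\in\{6,10,12,14\}$.
\end{corollary}

\begin{proof}
As $D_2(n)\le3$, Theorem~\ref{thm:renaming} covers all $t\le n-3$. If $n$ is a prime power, then the remaining pairs $(n-1,n)$ and, for $n>2$, $(n-2,n)$ are admissible. For the other four values of $n$, the number $n-1$ is a prime power, so $(n-2,n-1)$ is admissible. This gives $2n-2=M(n,n-2)\le M(n,n-1)$, and $2n-2$ names suffice by \cite{CR12}.
\end{proof}

\end{document}
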